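# A short proof of the 2-rank formula for symplectic incidence matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandler, Sin and Xiang determined the 2-rank of the incidence matrix between the points and the isotropic or coisotropic subspaces of given dimension in a symplectic space over $\mathbb F_{2^t}$. We give a short, self-contained proof of their formula, and of their description of the row space, for all values of the parameters. It uses no representation theory.

## 1. Introduction

Let $q=2^t$ and $k=\mathbb F_q$. Let $V$ be a $2m$-dimensional $k$-space with a nonsingular alternating form $\langle\cdot,\cdot\rangle$. For $1\le r\le 2m-1$, let $\mathcal I_r$ be the set of $r$-dimensional subspaces $W$ with $W\subseteq W^\perp$ (if $r\le m$) or $W^\perp\subseteq W$ (if $r\ge m$). Let $B_{r,1}$ be the inclusion matrix with rows indexed by $\mathcal I_r$ and columns indexed by the points, that is, the one-dimensional subspaces of $V$. Put
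$$d=2m-r,\qquad e=\max(0,d-m).$$
A binomial coefficient $\binom nj$ is zero unless $0\le j\le n$.

**Theorem 1** (Chandler–Sin–Xiang [3, Theorem 1.1]). *Let $A$ be the $d\times d$ matrix with entries*
$$A_{ij}=\binom{2m}{2j-i}-\binom{2m}{2j+i-2d-2e-2}\qquad(1\le i,j\le d).$$
*Then $\operatorname{rank}_2B_{r,1}=1+\operatorname{tr}(A^t)$.*

**Previous work.** Sastry and Sin [7] settled the case $m=r=2$ using extensions of simple $\operatorname{Sp}(4,q)$-modules. Odd characteristic is treated in [4]. The only earlier proof of Theorem 1 that I know is the one in [3]. It exhibits an explicit space $M$ of the right dimension and shows that $M$ is the row space $C$.

That proof uses the $\operatorname{GL}(V)$-submodule lattice of Bardoe and Sin [1], and a basis theorem for Weyl modules due to Jantzen [6] and Brouwer [2]. It checks generator by generator that $M$ is $\operatorname{Sp}(V)$-invariant. It then generates $M$ through a series of group-algebra computations, with a separate section for $q=2$.

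**What is new.** The contribution of this paper is the proof. We show that
$$C\subseteq M\subseteq\operatorname{gr}C,$$
where $\operatorname{gr}C$ is the space of leading forms of $C$. Since $\dim\operatorname{gr}C=\dim C$, this gives $C=M$. Both Theorem 1 and the basis theorem [3, Theorem 5.2] follow. There are two main simplifications.

1. We define the *level* of an arbitrary polynomial by a single differential operator. The entries $A_{ij}$ then come from Pascal's rule, and $C\subseteq M$ follows by direct expansion. The invariance of $M$ never has to be checked.
2. We Taylor-expand a transvection in its vector as well as its scalar parameter. This gives three explicit operators on $\operatorname{gr}C$, which produce all of $M$. The case $q=2$ needs only a few extra lines.

Several ideas are borrowed. The types in Section 4 go back to Hamada [5] and to [1]. From [3] come the digit notation, carrying, the standard products and their levels, and the space $M$. So do the ideas of extracting operators from transvections and of descending through the types. No result of these papers is used. Apart from linear algebra, we need only the fact that the *reduced* monomials, those with all exponents less than $q$, form a basis of the functions $k^N\to k$.

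## 2. Notation

Choose symplectic coordinates $x_1,y_1,\dots,x_m,y_m$ on $V$ and call them *letters*. The symbols $a,b,c$ always denote letters. The letters $x_i,y_i$ have *index* $i$, and $w_i=x_iy_i$ is a *pair*. Put $\bar x_i=y_i$ and $\bar y_i=x_i$. For $u\in V$, the linear form $\langle\cdot,u\rangle$ is
$$u^*=\sum_c c(u)\,\bar c .$$

Let $R$ be the algebra of functions $V\to k$. Let $C\subseteq R$ be the span of the indicator functions $\chi_W$, $W\in\mathcal I_r$. Each $W$ has an odd number of points, so the value of any $f\in C$ at $0$ is the sum of its values at the points. Rank is unchanged by field extension, and hence
$$\operatorname{rank}_2B_{r,1}=\dim_kC.$$

For polynomials $f_0,\dots,f_{t-1}$ in the letters, write
$$[f_0,\dots,f_{t-1}]=f_0f_1^2\cdots f_{t-1}^{2^{t-1}}\in R.$$
This bracket is semilinear in each entry. Positions in it are read modulo $t$. Writing exponents in binary shows that the brackets of multilinear monomials are exactly the reduced monomials. Thus $R$ is the $t$-th tensor power of the space of multilinear polynomials. A bracket of multilinear polynomials with coefficients in $\mathbb F_2$ corresponds to their tensor product.

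## 3. The level of a polynomial

In this section polynomials are formal, and $\partial_c$ is the partial derivative with respect to $c$. In characteristic two, $\partial_c^2=0$, and $\partial_c$ commutes with multiplication by squares. With a new indeterminate $z$, define
$$P=\prod_{i=1}^m(1+z\,\partial_{x_i}\partial_{y_i}),\qquad \operatorname{lev}f=\deg_z(Pf).$$
(On multilinear polynomials, the coefficients of $P$ are the familiar divided powers of contraction with the form.) The zero polynomial has level $-\infty$. Every other polynomial has level at least $0$, since $Pf\equiv f\pmod z$.

**Lemma 2.**

(a) *Multiplication by a linear form raises the level by at most one.*

(b) *If $u_1,\dots,u_n$ are pairwise orthogonal, then $\operatorname{lev}(u_1^*\cdots u_n^*)\le0$.*

(c) *Write $f=\sum_h h^2g_h$, where $h$ runs over monomials and each $g_h$ is multilinear. Then $\operatorname{lev}g_h\le\operatorname{lev}f$ for all $h$.*

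*Proof.* The product rule and $\partial_c^2=0$ give
$$(1+z\partial_c\partial_{\bar c})(\bar cf)=(\bar c+z\partial_c)(1+z\partial_c\partial_{\bar c})f.$$
The other factors of $P$ commute with $\bar c$ and $\partial_c$. By linearity,
$$P(u^*f)=(u^*+z\partial_u)Pf,\qquad\text{where }\partial_u=\sum_c c(u)\partial_c .$$
This proves (a). Since $\partial_uv^*=\langle u,v\rangle$, it also shows by induction on $n$ that $P$ fixes the product in (b).

For (c), we have $Pf=\sum_hh^2Pg_h$. Each $Pg_h$ is multilinear in the letters, so different summands have no monomial in common. ∎

A *standard product* is a product, possibly empty, of factors of the forms
$$a,\qquad w_i,\qquad w_i+w_{i'},$$
in which no index is used twice. The operator $P$ acts on it factor by factor. It fixes $a$ and $w_i+w_{i'}$, and sends $w_i$ to $w_i+z$. So the level of a standard product is its number of factors $w_i$. In particular, the level of a multilinear monomial is its number of pairs.

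Let $K_m(\lambda,\ell)$ be the space of homogeneous multilinear polynomials of degree $\lambda$ and level at most $\ell$.

**Lemma 3.** *Let $m\ge0$, $\ell\ge-1$ and $\lambda\le m+\ell$ be integers. Then $K_m(\lambda,\ell)$ is spanned by standard products, and*
$$\dim K_m(\lambda,\ell)=\binom{2m}{\lambda}-\binom{2m}{\lambda-2\ell-2}.$$

*Proof.* If $\ell=-1$, both sides are $0$. If $m=0$ and $\ell\ge0$, both sides are $1$ for $\lambda=0$ and $0$ otherwise. Now let $m\ge1$ and $\ell\ge0$, and use induction on $m$. Write $f=g_0+x_mg_1+y_mg_2+w_mg_3$, where the $g_i$ do not involve the index $m$. Then
$$Pf=(Pg_0+zPg_3)+x_mPg_1+y_mPg_2+w_mPg_3.$$
Hence $f\mapsto g_0$ maps $K_m(\lambda,\ell)$ into $K_{m-1}(\lambda,\ell+1)$, with kernel
$$x_mK_{m-1}(\lambda-1,\ell)\ \oplus\ y_mK_{m-1}(\lambda-1,\ell)\ \oplus\ w_mK_{m-1}(\lambda-2,\ell-1).$$
The induction hypothesis applies to all four of these spaces $K_{m-1}$.

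Every standard product in $K_{m-1}(\lambda,\ell+1)$ lifts to a standard product in $K_m(\lambda,\ell)$. If its level is $\ell+1$, replace one factor $w_i$ by $w_i+w_m$; otherwise leave it unchanged. So the map is onto, and $K_m(\lambda,\ell)$ is spanned by standard products. Adding the four dimensions gives the formula, by
$$\binom{2m}{n}=\binom{2m-2}{n}+2\binom{2m-2}{n-1}+\binom{2m-2}{n-2}$$
with $n=\lambda$ and $n=\lambda-2\ell-2$. ∎

## 4. The inclusion $C\subseteq M$

For a sequence of integers $s=(s_j)_{j\in\mathbb Z/t}$, put
$$\lambda_j=2s_{j+1}-s_j,\qquad \ell_j=d+e-s_j.$$
Call $s$ a *type* if $s_j\le d$ and $\lambda_j\ge0$ for all $j$. We have $(q-1)s_j=\sum_{i=0}^{t-1}2^i\lambda_{j+i}$. So a type is determined by its $\lambda_j$, and it is either zero or an element of $\{1,\dots,d\}^t$. Since $d\le m+e$, every type satisfies
$$\lambda_j\le 2d-s_j\le m+\ell_j. \tag{1}$$

A tuple $(f_0,\dots,f_{t-1})$ of nonzero homogeneous polynomials is *admissible of type $s$* if
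$$\deg f_j=\lambda_j\quad\text{and}\quad\operatorname{lev}f_j\le\ell_j\qquad\text{for all }j.$$
Let $M\subseteq R$ be the span of the brackets of admissible tuples of *multilinear* polynomials.

By (1) and Lemma 3, each $K_m(\lambda_j,\ell_j)$ has a basis of standard products. By the tensor description of $R$, the brackets of these basis elements, taken over all types, form a basis of $M$. Type zero contributes the constant $1$. For the other types, Lemma 3 gives $\dim K_m(\lambda_j,\ell_j)=A_{s_j,s_{j+1}}$. Also $A_{ij}=0$ when $2j<i$. Therefore
$$\dim M=1+\sum_{s\in\{1,\dots,d\}^t}\ \prod_{j\in\mathbb Z/t}A_{s_j,s_{j+1}}=1+\operatorname{tr}(A^t). \tag{2}$$

**Proposition 4.** $C\subseteq M$.

*Proof.* We first show that $M$ contains the bracket of every admissible tuple, multilinear or not. Use induction on $\sum_j\deg f_j$, and then on the number of entries that are not multilinear.

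Suppose $f_j$ is not multilinear, and write $f_j=\sum_hh^2g_h$ as in Lemma 2(c). For each $h$ with $g_h\ne0$, form a new tuple by *carrying* $h$: replace entry $j$ by $g_h$, and then multiply entry $j+1$ by $h$. The original bracket is the sum of the new brackets. (When $j=t-1$, this uses $h^q=h$ in $R$.)

The degrees in the new tuple are those of the type obtained by lowering $s_{j+1}$ by $\deg h$. This change raises $\ell_{j+1}$ by $\deg h$, so the new tuple is admissible by Lemma 2(a) and (c). If $h\ne1$, the sum of the degrees has dropped. If $h=1$, the sum is unchanged and one more entry is multilinear. This completes the induction.

Now let $W\in\mathcal I_r$. The $d$-dimensional space $W^\perp$ contains a totally isotropic subspace of dimension $d-e=\min(d,m)$. If $r\ge m$, take $W^\perp$ itself; otherwise take a maximal totally isotropic subspace containing $W$. So $W^\perp$ has a basis $u_1,\dots,u_d$ whose first $d-e$ vectors are pairwise orthogonal. We have
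$$\chi_W=\prod_{i=1}^d\bigl(1+(u_i^*)^{q-1}\bigr)=\sum_{S\subseteq\{1,\dots,d\}}[F_S,\dots,F_S],\qquad F_S=\prod_{i\in S}u_i^*.$$
By Lemma 2(a) and (b), $\operatorname{lev}F_S\le e\le d+e-|S|$. Thus $(F_S,\dots,F_S)$ is admissible of type $(|S|,\dots,|S|)$, and $\chi_W\in M$. ∎

## 5. Three operators on leading forms

The next lemma is needed only for the constant function and for $q=2$.

**Lemma 5.** *For each $u\in V$, the space $C$ is invariant under $f\mapsto\sum_{\mu\in k}f(\,\cdot+\mu u)$. Moreover $1\in C$.*

*Proof.* For any subspace $W$, this operator sends $\chi_W$ to $0$ if $u\in W$, and to $\chi_{W+ku}$ otherwise. So the first assertion gives $1=\chi_V\in C$ by iteration.

Let $W\in\mathcal I_r$, $u\notin W$ and $U=W+ku$. If $Z\subset U$ has dimension $r-1$, then $\chi_U=\sum_H\chi_H$, summed over the $q+1$ hyperplanes $H$ of $U$ containing $Z$. It suffices to choose $Z$ so that all these $H$ lie in $\mathcal I_r$.

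If $r\le m$, take $Z\subseteq W\cap u^\perp$. Then $Z\perp U$, so each $H$ is totally isotropic.

If $r>m$, then $U^\perp\subseteq W$ and $\dim U^\perp\le r-1$, so we can take $Z\supseteq U^\perp$. Then each $H^\perp$ has the form $U^\perp+kv$ with $v\in U$, and so is totally isotropic. ∎

For a letter $a$ and $j\in\mathbb Z/t$, write $a_j$ for the function $a^{2^j}$. Let $\Omega$ be the set of these $2mt$ functions. The reduced monomials are the products
$$p_I=\prod_{\omega\in I}\omega\qquad(I\subseteq\Omega).$$
Give $p_I$ the *weight* $|I|$, as is usual for Reed–Muller codes. The weight of a nonzero $f\in R$ is the largest weight occurring in it. Its *leading form* $\operatorname{top}f$ is its component of that weight.

Let $\operatorname{gr}C$ be the span of the leading forms of elements of $C$. Its part of weight $n$ is isomorphic to $C_{\le n}/C_{\le n-1}$, where $C_{\le n}$ consists of the elements of $C$ of weight at most $n$. Hence
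$$\dim\operatorname{gr}C=\dim C. \tag{3}$$

Define linear operators $D_\omega$ (delete) and $E_\omega$ (insert) on $R$ by
$$D_\omega p_I=\begin{cases}p_{I\setminus\{\omega\}}&\omega\in I,\\0&\omega\notin I,\end{cases}\qquad\quad E_\omega p_I=\begin{cases}0&\omega\in I,\\p_{I\cup\{\omega\}}&\omega\notin I.\end{cases}$$
On a bracket of multilinear monomials, $D_{a_j}$ and $E_{a_j}$ delete and insert the letter $a$ in entry $j$. Put $D_I=\prod_{\omega\in I}D_\omega$.

We need two facts. First, repeated use of $a_j^2=a_{j+1}$ shows that
$$\text{if }\omega\in I,\text{ then }\omega p_I=p_J\text{ for some }J\text{ with }|J|\le|I|. \tag{4}$$
So multiplication by $\omega$ agrees with $E_\omega$ up to terms of lower weight. Second, every $\omega\in\Omega$ is additive, so expanding the monomials gives Taylor's formula
$$f(v+u)=\sum_{I\subseteq\Omega}p_I(u)\,(D_If)(v). \tag{5}$$

**Lemma 6.** *For all $j$ and all letters $a,b,c$ with $a\ne b$, the space $\operatorname{gr}C$ is invariant under*
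$$\text{(i) } E_{\bar a_j}D_{a_j},\qquad \text{(ii) } E_{\bar a_j}D_{b_j}+E_{\bar b_j}D_{a_j},\qquad \text{(iii) } E_{\bar c_j}D_{a_{j-1}}D_{b_{j-1}}.$$

*Proof.* Fix $0\le j<t$, and let $f\in C$ have weight $n$. For $u\in V$ and $\mu\in k$, the transvection $\tau(v)=v+\mu\,u^*(v)\,u$ preserves the form, so $f\circ\tau\in C$.

Define $\|I\|\in\{0,\dots,q-1\}$ by the identity $p_I(\mu u)=\mu^{\|I\|}p_I(u)$. Thus $\|\emptyset\|=0$, and otherwise $\|I\|$ is the least positive residue of $\deg p_I$ modulo $q-1$. By (5),
$$f\circ\tau=\sum_I\mu^{\|I\|}\,p_I(u)\,(u^*)^{\|I\|}\,D_If.$$

When a $C$-valued function on $k^N$ is expanded in reduced monomials, all its coefficients lie in $C$. Take the coefficient of $\mu^{2^j}$ above, and use $(u^*)^{2^j}=\sum_cc_j(u)\,\bar c_j$. This gives
$$\sum_c\ \sum_{\|I\|=2^j}(c_jp_I)(u)\ \bar c_j\,D_If\ \in\ C\qquad\text{for all }u\in V. \tag{6}$$

Let $u$ be the vector at which $a$ is $1$ and all other letters vanish. Only the term with $c=a$ and $I=\{a_j\}$ survives, so $\bar a_jD_{a_j}f\in C$. This function has weight at most $n$, and its component of weight $n$ is $E_{\bar a_j}D_{a_j}(\operatorname{top}f)$. This proves (i).

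Next regard (6) as a function of $u$, and take the coefficient of a monomial $p_J(u)$. This element of $C$ is the sum of $\bar c_jD_If$ over all $(c,I)$ with $\|I\|=2^j$ and $c_jp_I=p_J$. There are two kinds of term.

- If $c_j\notin I$, then $I=J\setminus\{c_j\}$, and the term has weight at most $n+2-|J|$.
- If $c_j\in I$, then $|I|\ge|J|$ by (4), and the term has weight at most $n+1-|J|$.

Taking the component of weight $n+2-|J|$ shows that $\operatorname{gr}C$ is invariant under
$$\Phi_J=\sum_{\substack{c:\ c_j\in J\\ \|J\setminus\{c_j\}\|=2^j}}E_{\bar c_j}D_{J\setminus\{c_j\}}.$$
The choice $J=\{a_j,b_j\}$ gives (ii). If $t\ge2$, the choice $J=\{a_{j-1},b_{j-1},c_j\}$ gives (iii).

If $t=1$, drop the subscripts. The operator
$$E_{\bar c}D_aD_b+(E_{\bar a}D_b+E_{\bar b}D_a)D_c$$
is zero if $c\in\{a,b\}$, and equals $\Phi_{\{a,b,c\}}$ otherwise. For $q=2$, $D_c$ is the operator of Lemma 5 for the basis vector dual to $c$. So $D_c$ preserves $C$, and hence $\operatorname{gr}C$. Together with (ii), this gives (iii). ∎

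## 6. The inclusion $M\subseteq\operatorname{gr}C$

**Proposition 7.** $M\subseteq\operatorname{gr}C$.

*Proof.* The space $M$ is spanned by the brackets of admissible tuples of standard products. In such a tuple, replace each factor $w_i+w_{i'}$ by $x_ix_{i'}$. The result is an admissible tuple of multilinear monomials. Operator (ii), with $a=x_i$ and $b=x_{i'}$, restores the factors one at a time.

It therefore suffices to show that $[\nu_0,\dots,\nu_{t-1}]\in\operatorname{gr}C$ for every admissible tuple of multilinear monomials. Here admissibility says that $\nu_j$ has $\lambda_j$ letters and at most $\ell_j$ pairs. Lemma 5 covers type zero. For $s\in\{1,\dots,d\}^t$ we use downward induction on $\sum_js_j$.

*The type $(d,\dots,d)$.* The entries range over the set $\mathcal N$ of multilinear monomials with $d$ letters and at most $e$ pairs. Call an index *single* in a monomial if it contributes exactly one letter. Each $\nu\in\mathcal N$ has $\min(d,2m-d)\ge1$ single indices. Its other indices contribute no letter if $d<m$, and both letters if $d>m$.

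The common zero set of the letters of $\nu$ is therefore a subspace $W\in\mathcal I_r$. Hence $[\nu,\dots,\nu]=\operatorname{top}\chi_W$ lies in $\operatorname{gr}C$.

Suppose $a$ occurs in entry $j$ and its index is single. Operator (i) replaces $a$ by $\bar a$. If the index of $b$ is not single, operator (ii) changes the entry by
$$ah\mapsto\bar bh\quad(d<m),\qquad\qquad ab\bar bh\mapsto a\bar a\bar bh\quad(d>m),$$
where $h$ involves only the other indices. So it exchanges the roles of the two indices. These moves take any member of $\mathcal N$ to any other, and they leave the other entries unchanged. This settles the type $(d,\dots,d)$.

*The induction step.* Let $s\ne(d,\dots,d)$, and choose $j$ with $s_j$ minimal. Then $s_j<d$, and
$$\lambda_j\ge s_j\ge1,\qquad\lambda_{j-1}\le s_j\le2m-2.$$
So we can modify the tuple in the following two steps.

1. Delete a letter from entry $j$, taking it from a pair if there is one. Call this letter $\bar c$.
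2. Insert into entry $j-1$ two letters $a,b$ that it does not contain. Insert them one at a time, using an index absent from the entry whenever there is one.

The new tuple has the degrees $\lambda'_i$ of the type $s'$ obtained by raising $s_j$ by one. The only level bound that changes is $\ell'_j=\ell_j-1\ge0$, so all the new level bounds hold after step 1. If step 2 creates no pair, they still hold. If it creates a pair, then entry $j-1$ involves all $m$ indices. It then has exactly $\lambda'_{j-1}-m$ pairs, which is at most $\ell'_{j-1}$ by (1).

Thus the new tuple is admissible, and its bracket lies in $\operatorname{gr}C$ by induction. Operator (iii) undoes the two steps, so $[\nu_0,\dots,\nu_{t-1}]\in\operatorname{gr}C$. ∎

**Proof of Theorem 1.** Propositions 4 and 7 give $C\subseteq M\subseteq\operatorname{gr}C$. By (3), $C=M$. By (2),
$$\operatorname{rank}_2B_{r,1}=\dim C=1+\operatorname{tr}(A^t).\qquad∎$$

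The equality $C=M$ also shows that the brackets of standard products used to derive (2) form a basis of the row space. This is the basis theorem of [3, Theorem 5.2 and Section 6].

## References

[1] M. Bardoe and P. Sin, *The permutation modules for $\mathrm{GL}(n+1,\mathbb F_q)$ acting on $\mathbb P^n(\mathbb F_q)$ and $\mathbb F_q^{n+1}$*, J. London Math. Soc. (2) 61 (2000), 58–80.

[2] A. E. Brouwer, *The composition factors of the Weyl modules with fundamental weights for the symplectic group*, preprint, 1992.

[3] D. B. Chandler, P. Sin and Q. Xiang, *Incidence modules for symplectic spaces in characteristic two*, J. Algebra 323 (2010), 3157–3181; arXiv:0801.4392. Numbering refers to the arXiv version.

[4] D. B. Chandler, P. Sin and Q. Xiang, *The permutation action of finite symplectic groups of odd characteristic on their standard modules*, J. Algebra 318 (2007), 871–892; arXiv:math/0603100.

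[5] N. Hamada, *The rank of the incidence matrix of points and $d$-flats in finite geometries*, J. Sci. Hiroshima Univ. Ser. A-I 32 (1968), 381–396.

[6] J. C. Jantzen, *Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen*, Bonner Math. Schriften 67 (1973).

[7] N. S. N. Sastry and P. Sin, *The code of a regular generalized quadrangle of even order*, Proc. Sympos. Pure Math. 63 (1998), 485–496.
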